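# Sharp convergence rates for the critical processor sharing fluid model, and state space collapse under second moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the critical fluid model of a processor sharing queue with workload $w$, we show that the normalized state at time $t$ is within $2w/t$ of the excess lifetime law in total variation. This holds for every service distribution with finite mean, and the bound is optimal. We then determine the exact rate of convergence to the invariant state. Under the two sets of hypotheses of Puha and Williams, their rates $t^{-\varepsilon/4}$ (Prohorov) and $t^{-\varepsilon}$ (total variation) become $t^{-\varepsilon}$ and $t^{-1-\varepsilon}$, both in total variation and with the exact worst-case constant. As an application, we reduce the $4+\theta$ service time moments in Gromoll's diffusion approximation to two.

## 1. Setting and previous results

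Let $\nu$ be a probability measure on $(0,\infty)$ with finite mean $1/\alpha$. Write $\chi(x)=x$, $\langle g,\zeta\rangle=\int g\,d\zeta$ and $\bar\zeta(x)=\zeta((x,\infty))$. The excess lifetime law $\nu_e$ has density $f=\alpha\bar\nu$ and tail $G=\bar\nu_e$. Put $\beta=1/\langle\chi,\nu_e\rangle$, so that $\beta>0$ exactly when $\langle\chi^2,\nu\rangle<\infty$. The renewal function of $\nu_e$ is
$$U(x)=\sum_{k\ge0}\nu_e^{*k}([0,x]).$$
Thus $U=0$ on $(-\infty,0)$, $U(0)=1$, $U(\infty)=\infty$ and $U(x)/x\to\beta$.

Let $\mathcal M$ be the set of nonzero finite atomless measures on $(0,\infty)$. For $\xi\in\mathcal M$, let $\mu(t)$ be the critical fluid model solution of [GPW, PW04] with $\mu(0)=\xi$. An explicit formula for it is recalled in Section 3. Set
$$Z(t)=\langle1,\mu(t)\rangle,\qquad S(t)=\int_0^t\frac{ds}{Z(s)},\qquad w=\langle\chi,\xi\rangle,\qquad \kappa=\beta w,$$
$$H(u)=\int_0^u\bar\xi,\qquad Q(u)=Q_\xi(u)=\int_u^\infty\bar\xi,\qquad R(u)=\int_u^\infty G .$$
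Let $\|\zeta\|=\sup_{|g|\le1}|\langle g,\zeta\rangle|$ be the total variation norm and $\rho$ the Prohorov metric. They satisfy
$$|\langle1,\zeta-\zeta'\rangle|\le\rho(\zeta,\zeta')\le\|\zeta-\zeta'\|.\tag{1}$$
Finally, let
$$\mathcal B(M,\varepsilon)=\{\xi\in\mathcal M:\ \langle1,\xi\rangle\le M,\ \langle\chi^{1+\varepsilon},\xi\rangle\le M\}.$$
By Hölder's inequality, and apart from the zero measure, the classes $\mathcal B_\rho^{M,\varepsilon}$ and $\mathcal B_{\rm TV}^{M,\varepsilon}$ of [PW04] are $\mathcal B(M,\varepsilon)$ and $\mathcal B(M,1+\varepsilon)$.

**The fluid model.** Puha and Williams [PW04, Theorems 1.2 and 1.3] proved that $\mu(t)\to\kappa\nu_e$ weakly if $w<\infty$, with the following rates.

* If $\langle\chi^{2+\varepsilon},\nu\rangle<\infty$, then $\rho(\mu(t),\kappa\nu_e)=O(t^{-\varepsilon/4})$ uniformly on $\mathcal B(M,\varepsilon)$.
* If $\langle\chi^{3+\varepsilon},\nu\rangle<\infty$, then $\|\mu(t)-\kappa\nu_e\|=O(t^{-\varepsilon})$ uniformly on $\mathcal B(M,1+\varepsilon)$.

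They later obtained uniform weak convergence on suitable classes of initial states by relative entropy [PW16]. Multiclass versions appear in [MPW, GBE]. I know of no improvement of the two rates above.

The total mass solves a time-changed renewal equation, and remainder estimates for such equations are classical; see [SW] and, recently, [HR]. For a fixed initial state, the order of $Z(t)-\kappa$ found below and the form of its leading term are what that theory suggests. We do not use those estimates.

**The queue.** Gromoll [G] used the first rate to prove state space collapse and a measure-valued diffusion limit for the $GI/GI/1$ processor sharing queue. He assumed $4+\theta$ moments of the service times. Lambert, Simatos and Zwart [LSZ] needed only second moments, but treated the queue length process with Poisson arrivals.

## 2. New results

**Theorem 1 (universal bound).** For every $\nu$, every $\xi\in\mathcal M$ and every $t>0$,
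$$\Big\|\frac{\mu(t)}{Z(t)}-\nu_e\Big\|\le\frac{2}{U(S(t))}\le 2\min\Big(1,\frac wt\Big).$$
The middle term tends to $0$ even if $w=\infty$. For each fixed $\xi$ with $w<\infty$ and each $t>0$, the supremum of the left side over all $\nu$ equals $2\min(1,w/t)$.

Call $\psi:[0,\infty)\to(0,\infty)$ a *rate function* if it is nonincreasing, tends to $0$, and satisfies $\psi(u)\le\Lambda\psi(2u)$ for some $\Lambda$ and all $u$. Examples are $(1+u)^{-\varepsilon}$ and $1/\log(2+u)$.

**Theorem 2 (finite variance).** Assume $\langle\chi^2,\nu\rangle<\infty$.

(a) Let $K\subset\mathcal M$ have bounded workloads. Then $\mu(t)\to\kappa\nu_e$ uniformly on $K$ if and only if $\sup_KQ_\xi(u)\to0$ as $u\to\infty$. This holds both for total variation and for $\rho$.

(b) Let $\psi$ be a rate function with $R=O(\psi)$, and let $K_\psi=\{\xi\in\mathcal M:Q_\xi\le\psi\}$. Uniformly on $K_\psi$, with $u=S(t)$,
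$$\|\mu(t)-\kappa\nu_e\|=O(\psi(t)),\qquad \|\mu(t)-Z(t)\nu_e\|=O(\psi(t)/t),$$
$$\big\|\mu(t)-\kappa\nu_e-\beta[\kappa R(u)-Q(u)]\,\nu_e\big\|=o(\psi(t)).\tag{2}$$
If $w$ is bounded away from $0$, one may take $u=t/\kappa$ in (2).

(c) Fix a rate function $\psi$ and $\xi\in\mathcal M$ with $w<\infty$. Any two of the following statements imply the third:
$$R=O(\psi),\qquad Q=O(\psi),\qquad \rho(\mu(t),\kappa\nu_e)=O(\psi(t)).$$
The same holds with total variation in place of $\rho$.

For example, a compactly supported $\xi\in\mathcal M$ converges at rate $O(t^{-\varepsilon})$ if and only if $\bar\nu(x)=O(x^{-2-\varepsilon})$.

**Corollary 3 (sharp form of [PW04, Theorem 1.3]).** Let $M,\varepsilon>0$ and $\langle\chi^{2+\varepsilon},\nu\rangle<\infty$. Then
$$\lim_{t\to\infty}t^\varepsilon\sup_{\mathcal B(M,\varepsilon)}\|\mu(t)-\kappa\nu_e\|
=\lim_{t\to\infty}t^\varepsilon\sup_{\mathcal B(M,\varepsilon)}\rho(\mu(t),\kappa\nu_e)=k_\varepsilon(\beta M)^{1+\varepsilon},$$
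where
$$k_\varepsilon=\frac1{1+2\varepsilon}\Big(\frac{\varepsilon}{1+\varepsilon}\Big)^{\varepsilon}\Big(\frac{\varepsilon}{1+2\varepsilon}\Big)^{\varepsilon/(1+\varepsilon)}.$$

Replacing $\varepsilon$ by $1+\varepsilon$ shows that the exact rate under the second set of hypotheses of [PW04] is $t^{-1-\varepsilon}$.

When $\langle\chi^2,\nu\rangle=\infty$ and $w<\infty$, the limit is the zero measure, and the distance to it is $Z(t)$. No rate is given in [PW04] for this case.

**Theorem 4 (infinite variance).** Assume $\langle\chi^2,\nu\rangle=\infty$. For $t>w>0$,
$$\frac{t}{U^{-1}(2t/w)}\le\sup_{\xi\in\mathcal M:\ \langle\chi,\xi\rangle=w}Z(t)\le\frac{t}{U^{-1}(t/w)},$$
and the right side tends to $0$ as $t\to\infty$. If $\bar\nu(x)\sim cx^{-1-\gamma}$ with $c>0$ and $0<\gamma<1$, then for each $\xi\in\mathcal M$ with $w<\infty$,
$$Z(t)\sim\gamma\Big(\frac{w\sin\pi\gamma}{\pi\alpha c}\Big)^{1/\gamma}t^{1-1/\gamma}.$$

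For the application, consider processor sharing queues indexed by a sequence $r\to\infty$. Queue $r$ has a unit-speed server, finitely many initial jobs, an arrival counting process $E^r$, and i.i.d. positive service times with law $\nu^r$. Let $\mu^r(t)$ have a unit atom at the residual service time of each job present at time $t$. Put
$$\hat\mu^r(t)=r^{-1}\mu^r(r^2t),\qquad \hat W^r(t)=\langle\chi,\hat\mu^r(t)\rangle,\qquad \|\zeta\|_*=\sup_{x\ge0}|\bar\zeta(x)|.$$
A sequence of processes is *C-tight* if it is tight in the Skorokhod space and all its limit points are continuous.

**Theorem 5 (state space collapse under second moments).** Assume the following.

1. $\nu^r\to\nu$ weakly and $\langle\chi^2,\nu^r\rangle\to\langle\chi^2,\nu\rangle<\infty$.
2. The processes $\hat W^r$ are C-tight, and so are $t\mapsto r^{-1}(E^r(r^2t)-\alpha^rr^2t)$ for some $\alpha^r\to\alpha$.
3. $\|\hat\mu^r(0)-\beta\hat W^r(0)\nu_e\|_*\to0$ in probability.

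Then for every $t_0>0$,
$$\sup_{t\le t_0}\|\hat\mu^r(t)-\beta\hat W^r(t)\nu_e\|_*\to0\quad\text{in probability}.$$
In particular, if $\hat W^r\Rightarrow W^*$, then $\hat\mu^r\Rightarrow\beta W^*\nu_e$.

Assumption 2 does not depend on the service discipline. For $GI/GI/1$ queues it is supplied by the classical heavy traffic theorem, which needs only second moments and Lindeberg conditions and identifies $W^*$ as a reflected Brownian motion; see [IW] and [G, Section 2.3]. Since $\nu_e$ is atomless, assumption 3 follows from the initial condition assumed in [G]. So Theorem 5 gives the conclusion of [G, Theorem 2.3] with two service time moments in place of $4+\theta$. Without a second moment, $\beta=0$ and the limit formula degenerates.

## 3. The linear flow and the key inequality

In this section $\xi$ is any finite signed measure on $(0,\infty)$, with atoms allowed. Let $z=z_\xi$ be the unique locally bounded solution of
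$$z(u)=\bar\xi(u)+\int_0^uz(u-y)f(y)\,dy.\tag{3}$$
It is given by
$$z(u)=\int_{[0,u]}\bar\xi(u-y)\,dU(y)=\int[U(u)-U(u-x)]\,\xi(dx).\tag{4}$$
Let $(\theta_y\zeta)(A)=\zeta(A+y)$ for Borel sets $A\subset(0,\infty)$, so that $\nu_e=\alpha\int_0^\infty\theta_y\nu\,dy$. Define the linear operator
$$P_u\xi=\theta_u\xi+\alpha\int_0^uz(u-y)\,\theta_y\nu\,dy .$$
In terms of tails,
$$\overline{P_u\xi}(x)=\bar\xi(u+x)+\int_0^uz(u-y)f(x+y)\,dy.\tag{5}$$
Thus $P_u\xi$ has total mass $z(u)$. Since $z_{\nu_e}\equiv1$, we have $P_u\nu_e=\nu_e$. By (3) and (5), $z(u+\cdot)$ solves (3) for the measure $P_u\xi$, and it follows that $P_vP_u=P_{u+v}$.

Put $T(u)=\int_0^uz$. For $\xi\in\mathcal M$, the fluid solution is a time change of this flow:
$$S=T^{-1}\text{ maps }[0,\infty)\text{ onto itself},\qquad \mu(t)=P_{S(t)}\xi,\qquad Z(t)=z(S(t)).\tag{6}$$
This is [GPW, Lemmas 4.3 and 4.4]; see also [PW04, (2.3) and (2.6)–(2.8)]. It is the only fact about the fluid model that we import.

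For $\xi\ge0$, integrating (4) and (3) gives
$$T(u)=\int_{[0,u]}H(u-y)\,dU(y)\le wU(u),\qquad \int_0^uz(u-y)G(y)\,dy=H(u).\tag{7}$$
The second identity and (5) give $\langle\chi,P_u\xi\rangle=Q(u)+H(u)=w$.

The next lemma records standard properties of scale functions. The connection between processor sharing, branching processes and Lévy processes is due to Kitayev and Yashkov and to Lambert; see [L, LSZ].

**Lemma 6.** The function $U$ is continuous and strictly increasing on $[0,\infty)$, and $U(u)/u$ is nonincreasing. For each $x>0$, the ratio $U(u-x)/U(u)$ is nondecreasing in $u\ge0$.

*Proof.* Let $Y$ move upward at unit speed and make downward jumps with law $\nu$ at Poisson rate $\alpha$. It is a martingale. Its Laplace exponent is $\Psi(\lambda)=\lambda(1-\hat f(\lambda))$, where $\hat f$ is the Laplace transform of $f$.

The two-sided exit theorem [K, Theorem 8.1] states that $1/\Psi$ is the Laplace transform of a continuous, strictly increasing function $V$ on $[0,\infty)$, and that
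$$\mathbb P_x(Y\text{ exceeds }a\text{ before it falls below }0)=V(x)/V(a),\qquad0\le x\le a.$$
The right-continuous function $U$ also has Laplace transform $1/\Psi$, so $V=U$.

Let $\sigma$ be the exit time from $[0,a]$, which is a.s. finite. Since $Y_{s\wedge\sigma}\le a$, optional stopping and Fatou's lemma give
$$x\le\mathbb E_xY_\sigma\le aU(x)/U(a).$$
Hence $U(u)/u$ is nonincreasing.

For $u\ge x$, the ratio $U(u-x)/U(u)$ is the probability that $Y$, started at $0$, exceeds $x$ before falling below $x-u$. This is nondecreasing in $u$. For $u<x$ the ratio is zero. ∎

Define the linear operator $D_u\xi=P_u\xi-z_\xi(u)\nu_e$.

**Lemma 7.** Let $u>0$. If $\xi\ge0$, then
$$z(y)\ge z(u)\frac{U(y)}{U(u)}\ge z(u)\frac yu\quad(0\le y\le u),\qquad z(u)\le H(u)\frac{U(u)}u,\tag{8}$$
and
$$\|D_u\xi\|\le 2z(u)/U(u).\tag{9}$$
For every finite signed $\xi$,
$$\|D_u\xi\|\le2\int\min(1,x/u)\,|\xi|(dx).\tag{10}$$

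*Proof.* Let $\xi\ge0$. By (4),
$$\frac{z(u)}{U(u)}=\int\Big(1-\frac{U(u-x)}{U(u)}\Big)\xi(dx).$$
By Lemma 6, the integrand is nonincreasing in $u$ and is at most $\min(1,x/u)$. Since $\int\min(1,x/u)\,\xi(dx)=H(u)/u$, this proves (8).

Consider the measure
$$\lambda_u=\alpha\int_0^u\frac{U(u-y)}{U(u)}\,\theta_y\nu\,dy\ \le\ \nu_e .$$
The renewal equation $U(u)=1+\int_0^uU(u-y)f(y)\,dy$ shows that $\lambda_u$ has mass $1-1/U(u)$. By (8), $P_u\xi\ge z(u)\lambda_u$. Therefore
$$D_u\xi=\big(P_u\xi-z(u)\lambda_u\big)-z(u)\big(\nu_e-\lambda_u\big)$$
is a difference of two nonnegative measures, each of mass $z(u)/U(u)$. This proves (9), and hence (10) for $\xi\ge0$. The Jordan decomposition gives (10) in general. ∎

The minorization by $\lambda_u$ is a first-moment counterpart of Lambert's description of the individuals alive in a splitting tree [L].

## 4. Proof of Theorem 1

Take $u=S(t)$. The first inequality follows from (6) and (9). The second follows from $U\ge1$ and $t=T(u)\le wU(u)$. Also $U(S(t))\to\infty$, because $S(t)\to\infty$.

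For optimality, fix $\xi$, $t$ and $0<q<\min(1,w/t)$. Choose $u_0$ with $qt<H(u_0)<w$, so that $\bar\xi(u_0)>0$. For $k\ge2$, let $\nu_k$ be the law on $\{1/k,k\}$ whose excess lifetime density is
$$f_k=(1-q)k\,\mathbf 1_{[0,1/k)}+(q/k)\mathbf 1_{[0,k)}.$$
We mark the corresponding objects with a subscript $k$.

For fixed $j$ we have $U_k(j/k)\ge\sum_{i=0}^j(1-q)^i$. For large $k$, (7) gives $T_k(u_0)\ge H(u_0-j/k)U_k(j/k)$. Letting $k\to\infty$ and then $j\to\infty$,
$$\liminf_kT_k(u_0)\ge H(u_0)/q>t.$$
So for large $k$ we have $S_k(t)\le u_0$, and hence $Z_k(t)\ge\bar\xi(u_0)>0$. By (5),
$$\overline{\mu_k(t)}(\sqrt k)\le\bar\xi(\sqrt k)+tq/k\to0,$$
whereas $G_k(\sqrt k)\to q$. The distance between the two probability measures in Theorem 1 therefore has lower limit at least $2q$. Let $q\uparrow\min(1,w/t)$. ∎

## 5. Proofs of Theorem 2 and Corollary 3

Throughout this section $\beta>0$, and $c_0=U(1)$.

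### A first estimate

Let $\xi\ge0$ have $w<\infty$, with atoms allowed. Write $\eta_u=D_u\xi$ and $d(u)=\|\eta_u\|$. By (10), $d(u)\le2w/u$.

By (7) and (8), $\int_0^1z\le c_0w$ and $z\le c_0w$ on $[1,\infty)$. Also $f(x+1)\le G(x)$. For $u\ge2$, split the integral in (5) at $y=u-1$. Each part is then at most $c_0wG(x)$. Since $|\eta_u|\le P_u\xi+z(u)\nu_e$, we obtain
$$|\eta_u|((x,\infty))\le\bar\xi(u+x)+3c_0wG(x),\qquad u\ge2,\ x\ge0.\tag{11}$$
Conservation of workload gives
$$\kappa-z(u)=\beta\int_0^\infty\bar\eta_u(x)\,dx.\tag{12}$$
Bound the integrand by $2w/u$ on $[0,\sqrt u]$ and by (11) elsewhere. This yields
$$\|P_u\xi-\kappa\nu_e\|\le\beta Q(u)+w\,e(u),\qquad u\ge2,\tag{13}$$
where $e(u)=2/u+2\beta/\sqrt u+3\beta c_0R(\sqrt u)$. The function $e$ depends only on $\nu$ and tends to $0$.

For $\xi\in\mathcal M$ we have $t\le wU(S(t))\le c_0w\max(1,S(t))$. Hence
$$S(t)\ge t/(c_0w)\qquad\text{for }t>c_0w.\tag{14}$$

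### Part (a)

Sufficiency follows from (13) and (14).

Conversely, suppose $\sup_KQ_\xi(u)>\delta>0$ for all $u$. Given $t$, choose $\xi\in K$ with $Q(4t/(\beta\delta))>\delta$, and put $u=S(t)$. Note that $\kappa>\beta\delta$.

If $u\ge4t/(\beta\delta)$, integrating the first part of (8) gives $Z(t)\le2t/u\le\beta\delta/2$. Otherwise $H(u)<w-\delta$, and (8) and (14) give
$$Z(t)\le(w-\delta)U(u)/u=\kappa-\beta\delta+o(1).$$
In both cases $\kappa-Z(t)\ge\beta\delta/2$ for large $t$. By (1), convergence is not uniform in either metric.

### Part (b)

Constants here depend only on $\nu$ and $\psi$, and on $\delta$ when indicated. Put $\phi(u)=\psi(u)/u$. On $K_\psi$ we have $w\le\psi(0)$, and monotonicity of tails gives
$$\bar\xi(u)\le2Q(u/2)/u\le C\phi(u),\qquad G(u)\le2R(u/2)/u\le C\phi(u).\tag{15}$$

*Distance to the invariant manifold.* Since $D_u\nu_e=0$ and $D_uP_u=D_{2u}$, we have $\eta_{2u}=D_u\eta_u$. Apply (10) to the signed measure $\eta_u$, and then use (11) and (15). For $u\ge2$ and $0<\delta<1$,
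$$d(2u)\le2\delta\,d(u)+2|\eta_u|((\delta u,\infty))\le2\delta\,d(u)+C_\delta\phi(u).$$
We have $\phi(u)\le2\Lambda\phi(2u)$. With $\delta=1/(8\Lambda)$, the ratio $g=d/\phi$ therefore satisfies $g(2u)\le g(u)/2+C$. It is uniformly bounded on $[2,4]$, because $d(u)\le2w/u$. Induction over dyadic intervals gives
$$d(u)\le C\psi(u)/u,\qquad u\ge2.\tag{16}$$

*The total mass.* By (13) and $T(2)\le wU(2)$,
$$\omega(u):=\sup_{K_\psi}\Big(|z(u)-\kappa|+\frac1u\int_0^u|z-\kappa|\Big)\to0 .$$
By (5), $\bar\eta_u(x)=\bar\xi(u+x)-z(u)G(u+x)+I(x)$, where
$$I(x)=\int_0^u[z(u-y)-z(u)]f(x+y)\,dy .$$
This identity, with (15) and (16), shows that $|I(x)|\le C\phi(u)$ for all $x\ge0$. From the definition of $I$,
$$\int_{\delta u}^\infty|I|\le G(\delta u)\,u\,\omega(u)\le C_\delta\psi(u)\omega(u).$$
Hence $\int_0^\infty|I|\le(C\delta+C_\delta\omega(u))\psi(u)$. As $\delta$ is arbitrary, this integral is $o(\psi(u))$ uniformly. Substitute in (12) and use $|z(u)-\kappa|R(u)\le C\omega(u)\psi(u)$. We get, uniformly on $K_\psi$,
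$$z(u)-\kappa=\beta[\kappa R(u)-Q(u)]+o(\psi(u)).\tag{17}$$

*Return to real time.* Put $u=S(t)$. By (14), $u\ge t/C$ for large $t$, and so $\psi(u)\le C\psi(t)$. The three estimates of (b) now follow from (16) and (17). Moreover,
$$|t/u-\kappa|\le\omega(u)\to0\quad\text{uniformly on }K_\psi.\tag{18}$$
If $w$ is bounded away from $0$, this gives $|u-t/\kappa|=o(u)$. By (15), replacing $u$ with $t/\kappa$ then changes $Q(u)$ and $R(u)$ by $o(\psi(u))$.

### Part (c)

If $R$ and $Q$ are $O(\psi)$, apply (b) to a multiple of $\psi$.

Now assume the third statement, in either metric. By (13), $z(u)\to\kappa$, so $T(u)\sim\kappa u$. By (1), it follows that $z(u)-\kappa=O(\psi(u))$. The second identity in (7) can be written as
$$\kappa R(u)-Q(u)=\int_0^u[z(u-y)-\kappa]G(y)\,dy .$$
Split the integral at $u/2$ and use $G(u/2)\le4R(u/4)/u$. This gives
$$|\kappa R(u)-Q(u)|\le C\psi(u)+o(1)R(u/4).$$
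So $R=O(\psi)$ implies $Q=O(\psi)$. If instead $Q=O(\psi)$, the locally bounded function $g=R/\psi$ satisfies $g(u)\le C+g(u/4)/2$ for large $u$. Hence it is bounded. ∎

### Proof of Corollary 3

We have $R(u)=o(u^{-\varepsilon})$, and $\mathcal B(M,\varepsilon)\subset K_\psi$ for $\psi(u)=2^\varepsilon M(1+u)^{-\varepsilon}$. By (1), (2) and (18), in either metric and uniformly on $\mathcal B(M,\varepsilon)$,
$$t^\varepsilon\operatorname{dist}(\mu(t),\kappa\nu_e)=\beta^{1+\varepsilon}w^\varepsilon u^\varepsilon Q(u)+o(1),\qquad u=S(t).\tag{19}$$
Put
$$c_\varepsilon=\max_{y\ge1}\frac{y-1}{y^{1+\varepsilon}}=\frac{\varepsilon^\varepsilon}{(1+\varepsilon)^{1+\varepsilon}},$$
where the maximum is attained at $y=(1+\varepsilon)/\varepsilon$.

*Upper bound.* Let $w_u=\int_{(0,u]}x\,\xi(dx)$, so that $0\le w-w_u\le Mu^{-\varepsilon}$. By Hölder's inequality, $\int_{(0,u]}x^{1+\varepsilon}\xi(dx)\ge M^{-\varepsilon}w_u^{1+\varepsilon}$. Since $Q(u)=\int(x-u)^+\xi(dx)$,
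$$u^\varepsilon Q(u)\le c_\varepsilon\int_{(u,\infty)}x^{1+\varepsilon}\xi(dx)\le c_\varepsilon\big(M-M^{-\varepsilon}w^{1+\varepsilon}\big)+o(1).$$
With $a=w/M\in(0,1]$, the expression (19) is thus at most
$$(\beta M)^{1+\varepsilon}c_\varepsilon\,a^\varepsilon(1-a^{1+\varepsilon})+o(1).$$
The maximum of $c_\varepsilon a^\varepsilon(1-a^{1+\varepsilon})$ is $k_\varepsilon$, attained when $a^{1+\varepsilon}=\varepsilon/(1+2\varepsilon)$.

*Lower bound.* Take this maximizing $a$ and any $0<M'<M$. Put $x_t=\frac{1+\varepsilon}{\varepsilon}\cdot\frac{t}{\beta M'a}$. Form $\xi_t$ from
$$M'\delta_a+M'(1-a^{1+\varepsilon})x_t^{-1-\varepsilon}\delta_{x_t}$$
by spreading each atom uniformly over the interval of length $1/t$ to its right.

The mass and the $(1+\varepsilon)$-th moment of $\xi_t$ tend to $M'$, so $\xi_t\in\mathcal B(M,\varepsilon)$ for large $t$. Its workload tends to $M'a$. By (18), $x_t/u\to(1+\varepsilon)/\varepsilon$, and hence $u^\varepsilon Q(u)\to c_\varepsilon M'(1-a^{1+\varepsilon})$. So (19) tends to $k_\varepsilon(\beta M')^{1+\varepsilon}$ along $\xi_t$. Let $M'\uparrow M$. ∎

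## 6. Proof of Theorem 4

Let $u=S(t)$ and $u_*=U^{-1}(t/w)$. By (7), $u\ge u_*$. By (8) and Lemma 6,
$$Z(t)\le wU(u)/u\le wU(u_*)/u_*=t/u_* .$$
As $t\to\infty$, this bound tends to $w\beta=0$.

For the lower bound, put $L=U^{-1}(2t/w)$. Since $U(y)\ge\max(1,yU(L)/L)$ on $[0,L]$, we have $\int_0^LU>Lt/w$. Hence $m=t/\int_0^LU$ satisfies $w/m>L$. So there is a $\xi\in\mathcal M$ supported in $(L,\infty)$ with mass $m$ and workload $w$. By (4), $z=mU$ on $[0,L]$. Therefore $T(L)=t$ and $Z(t)=mU(L)\ge t/L$.

Now suppose $\bar\nu(x)\sim cx^{-1-\gamma}$, so that $G(x)\sim(\alpha c/\gamma)x^{-\gamma}$. For such tails, $U(x)G(x)\to\sin(\pi\gamma)/(\pi\gamma)$ by [F, Section XIV.3]. Thus $U(x)\sim Ax^\gamma$, where $A=\sin(\pi\gamma)/(\pi\alpha c)$.

By (7), $H(a)U(u-a)\le T(u)\le wU(u)$ for each fixed $a$. Hence $T(u)\sim wAu^\gamma$. By (8), $z(y)/y$ is nonincreasing, so
$$T(\lambda u)-T(u)\le\tfrac12(\lambda^2-1)\,u\,z(u)\qquad\text{for all }\lambda>0.$$
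Divide by $T(u)$, let $u\to\infty$, and then let $\lambda\to1$ from each side. This gives $uz(u)\sim\gamma T(u)$. Thus $Z(t)\sim\gamma t/S(t)$ with $S(t)\sim(t/(wA))^{1/\gamma}$, as claimed. ∎

## 7. Proof of Theorem 5

As in Bramson's method [B] and in [G], we compare the queue with the fluid model on short windows. Two changes remove the need for higher moments. First, (13) requires only control of the workload tail $Q$. Second, we measure windows in cumulative service, where the dynamics are linear.

Work on the fluid scale, with $\zeta(t)=r^{-1}\mu^r(rt)$ for $0\le t\le rt_0$. In this section $Z(t)$ and $W(t)$ denote the mass and the workload of $\zeta(t)$, and
$$S(t)=\int_0^t\frac{\mathbf 1\{Z(s)>0\}}{Z(s)}\,ds,\qquad A(t)=\frac{E^r(rt)}r,\qquad \Delta(t)=\|\zeta(t)-\beta W(t)\nu_e\|_* .$$
The integrand defining $S$ is taken to be $0$ when $Z(s)=0$. Job $i$ arrives at fluid time $t_i$ and has service time $v_i$. For $s\le t$ and $x\ge0$, the dynamics are
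$$\overline{\zeta(t)}(x)=\overline{\zeta(s)}\big(x+S(t)-S(s)\big)+\frac1r\sum_{s<t_i\le t}\mathbf 1\{v_i>x+S(t)-S(t_i)\}.\tag{20}$$

Write $o_P(1)$ for a quantity that tends to $0$ in probability as $r\to\infty$. By assumption 2, for each fixed $\ell$,
$$\sup_{0\le s\le t\le rt_0,\ t-s\le\ell}\Big(|A(t)-A(s)-\alpha(t-s)|+|W(t)-W(s)|\Big)=o_P(1).\tag{21}$$
In particular, there is a constant $c$ for which the following event $\Omega_r$ has probability tending to $1$: there are at most $cr^2$ arrivals in $[0,rt_0]$, and at most $cr\ell$ in every subinterval of length at most $\ell$, for all $\ell\ge1$.

Fix $w_0>0$ and set
$$B=\beta w_0+1,\qquad \tau=\min\big(rt_0,\ \inf\{t:Z(t)>B\}\big).$$

### Step 1: the workload tail

We claim that for every $\eta>0$,
$$\lim_{J\to\infty}\limsup_{r\to\infty}\mathbb P\Big(\sup_{s\le\tau}Q_{\zeta(s)}(2^J)>\eta\Big)=0.\tag{22}$$
Put $L=2^J$. The initial jobs contribute at most
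$$Q_{\zeta(0)}(L)=W(0)-\int_0^L\overline{\zeta(0)}\le\beta W(0)R(L)+L\Delta(0).$$
This is negligible in the iterated limit, by assumptions 2 and 3.

Say that job $i$ has *class* $j$ if $v_i\in(2^{j-1},2^j]$, and let $p_j$ be the probability of this under $\nu^r$. Only classes $j>J$ contribute to $Q_{\zeta(s)}(L)$.

Fix $0<\delta<1$. By assumption 1, $\chi^2$ is uniformly integrable under the laws $\nu^r$ as $r\to\infty$. Hence
$$\mathbb P\Big(\max_{i\le cr^2}v_i>\delta r/2\Big)\le cr^2\,\overline{\nu^r}(\delta r/2)\to0 .$$
We may therefore restrict attention to classes with $2^j\le\delta r$.

Before $\tau$, every job present is served at rate at least $1/B$. So a class $j$ job present at time $s\le\tau$ arrived in $[s-B2^j,s]$. Cover the indices $i\le cr^2$ by at most $2r/2^j$ consecutive blocks of length $\lceil cBr2^j\rceil$. Let $N_j$ be the largest number of class $j$ jobs in a block. On $\Omega_r$, the arrivals in $[s-B2^j,s]$ meet at most two blocks. Thus at most $2N_j$ class $j$ jobs are present at any time $s\le\tau$.

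A binomial variable $N$ satisfies $\mathbb Ee^N\le e^{2\mathbb EN}$. Bounding $e^{N_j}$ by the sum over blocks and using Jensen's inequality,
$$\mathbb EN_j\le Cr2^jp_j+\log(2r/2^j).$$
The total contribution of these classes is at most $\frac2r\sum_j2^jN_j$, uniformly in $s\le\tau$. Using $\log y\le\sqrt y$, its expectation is at most
$$C\sum_{j>J}4^jp_j+C\sum_{j:\,2^j\le\delta r}\sqrt{2^j/r}\ \le\ C'\int_{(L,\infty)}x^2\,\nu^r(dx)+C'\sqrt\delta .$$
The constants do not depend on $r$, $J$ or $\delta$. Markov's inequality, uniform integrability and the arbitrariness of $\delta$ prove (22).

### Step 2: local approximation by the linear flow

Fix $L\ge2$. Call $(s,t)$ *admissible* if $0\le s\le t\le\tau$, $Z>0$ on $[s,t]$, and $u:=S(t)-S(s)\le L$. In that case $t-s\le BL$. We claim that
$$\sup_{(s,t)\text{ admissible}}\|\zeta(t)-P_u\zeta(s)\|_*=o_P(1).\tag{23}$$

The Dvoretzky–Kiefer–Wolfowitz inequality [M] states that for any $m$ fixed indices,
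$$\mathbb P\Big(\sup_x\Big|\sum_i\big(\mathbf 1\{v_i>x\}-\overline{\nu^r}(x)\big)\Big|>y\Big)\le2e^{-2y^2/m}.$$
Take $y=r^{3/4}$, and apply a union bound over the $O(r^3)$ runs of at most $cBLr$ consecutive indices $i\le cr^2$. Put $f^r=\alpha\overline{\nu^r}$. Together with (21), we obtain
$$\frac1r\sum_{s<t_i\le t}\mathbf 1\{v_i>x\}=(t-s)f^r(x)+o_P(1),\tag{24}$$
uniformly in $x\ge0$ and $0\le s\le t\le rt_0$ with $t-s\le BL$.

Given an admissible pair and $x\ge0$, put $g(y)=x+S(t)-S(y)$, which is nonincreasing in $y$. Divide $(s,t]$ into $k$ cells $(s_{j-1},s_j]$ of equal length $h\le BL/k$. By (24), the contribution of cell $j$ to the last term of (20) lies between $hf^r(g(s_{j-1}))$ and $hf^r(g(s_j))$, up to a uniform $o_P(1)$ error. The integral of $f^r\circ g$ over the cell lies between the same bounds.

The gaps between these bounds telescope to at most $\alpha BL/k$. Since $k$ is arbitrary, the last term of (20) equals $\int_s^tf^r(g(y))\,dy+o_P(1)$, uniformly.

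The function $S$ is strictly increasing on $[s,t]$. Define $\tilde z$ on $[0,u]$ by $\tilde z(S(y)-S(s))=Z(y)$. Since $dy=Z\,dS$, the last integral equals $\int_0^u\tilde z(u-y)f^r(x+y)\,dy$. Replacing $f^r$ by $f$ changes it by at most $B\|f^r-f\|_{L^1}$. This tends to $0$ by assumption 1 and Scheffé's lemma. Thus there is an $\epsilon_r=o_P(1)$ such that, for all admissible pairs and all $x\ge0$,
$$\Big|\overline{\zeta(t)}(x)-\overline{\zeta(s)}(u+x)-\int_0^u\tilde z(u-y)f(x+y)\,dy\Big|\le\epsilon_r.\tag{25}$$

Apply (25) with $x=0$ to every pair $(s,t')$ with $t'\in[s,t]$. It shows that $\tilde z$ solves (3) for $\xi=\zeta(s)$, with the forcing term perturbed by at most $\epsilon_r$. Solving the renewal equation gives $|\tilde z-z_{\zeta(s)}|\le U(L)\epsilon_r$ on $[0,u]$. Comparing (25) with (5),
$$\|\zeta(t)-P_u\zeta(s)\|_*\le(1+U(L))\epsilon_r .$$
This proves (23).

### Step 3: conclusion

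Work on the event $\{\sup_{t\le rt_0}W(t)\le w_0\}$, and let $t\le\tau$. If $Z(t)=0$, then $\Delta(t)=0$. Otherwise let $b\ge0$ be the start of the busy period containing $t$. There are two cases, and all errors below are uniform in $t$.

*Case 1: $S(t)-S(b)\ge L$.* Choose $s\in[b,t]$ with $S(t)-S(s)=L$. By (23), (13) and (21),
$$\Delta(t)\le\beta Q_{\zeta(s)}(L)+w_0e(L)+o_P(1).$$

*Case 2: $S(t)-S(b)<L$.* The pair $(b,t)$ is admissible. By (4) and (5), $\|P_u\xi\|_*\le(1+U(L))\|\xi\|_*$ for signed $\xi$ and $u\le L$. Using $P_u\nu_e=\nu_e$, (23) and (21), we get
$$\Delta(t)\le(1+U(L))\Delta(b)+o_P(1).$$
If $b=0$, then $\Delta(b)=o_P(1)$ by assumption 3. If $b>0$, then $Z(b-)=W(b-)=0$, so $Z(b)$ and $W(b)$ are jumps of $A$ and $W$. By (21), $\Delta(b)\le Z(b)+\beta W(b)=o_P(1)$.

Combining the cases,
$$\sup_{t\le\tau}\Delta(t)\le\beta\sup_{s\le\tau}Q_{\zeta(s)}(L)+w_0e(L)+o_P(1).$$
Let $r\to\infty$ and then $L=2^J\to\infty$. By (22), $\sup_{t\le\tau}\Delta(t)\to0$ in probability on our event.

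If $\tau<rt_0$, then $Z(\tau)>B$, because $Z$ is a right-continuous step function. On our event this forces $\Delta(\tau)\ge Z(\tau)-\beta W(\tau)>1$. Hence, for $0<\eta<1$,
$$\limsup_r\mathbb P\Big(\sup_{t\le rt_0}\Delta(t)>\eta\Big)\le\limsup_r\mathbb P\Big(\sup_{t\le t_0}\hat W^r(t)>w_0\Big).$$
By tightness, the right side tends to $0$ as $w_0\to\infty$. This proves the first assertion.

Finally, if $\|\zeta_n-c_n\nu_e\|_*\to0$ for nonnegative measures $\zeta_n$ and bounded $c_n\ge0$, then $\rho(\zeta_n,c_n\nu_e)\to0$. Indeed, along any subsequence on which $c_n$ converges, both sequences have the same weak limit. So the first assertion also holds for $\rho$, and the second follows from the continuous mapping theorem. ∎
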